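# Theory of stationary Raman shocks in optical fibers with higher-order dispersion and self-steepening

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct stationary shock waves of the generalized nonlinear Schrödinger equation with a dispersion polynomial of any degree, self-steepening, and the Raman effect. None of these effects is assumed small, and neither integrability nor averaging is used. The states on the two sides of a shock obey exact Rankine–Hugoniot conditions for photon number and frequency. We prove that a continuous wave is the left state of such a shock for every velocity between its two characteristic velocities. The right state is constrained by a scalar function of frequency. It is identified for quadratic dispersion with any steepening and for cubic dispersion without steepening. The jump conditions of the Whitham theory follow as a special case.

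## I. Introduction

When a nonlinear wave breaks in a dispersive medium, the front is replaced by an expanding train of oscillations, a dispersive shock wave (DSW) [1,2]. Dissipation can stop the expansion and leave a front of permanent shape. For the Korteweg–de Vries–Burgers equation this front is an orbit of a damped oscillator [3,4], and at weak damping it is described by Whitham averaging [5].

In optical fibers the damping is supplied by Raman scattering. The simplest model is the perturbed nonlinear Schrödinger (NLS) equation
$$
i\psi_x+\tfrac12\psi_{tt}-|\psi|^2\psi=-\gamma\psi(|\psi|^2)_t , \tag{1}
$$
where $x$ is the distance along the fiber and $t$ is the retarded time. Raman shocks were predicted by Kivshar and Malomed [6,7], and Raman kinks were found by Agrawal and Headley [8]. Ivanov and Kamchatnov [9] applied the Whitham method to Eq. (1). Shaykin and Kamchatnov [10] obtained stationary shocks of finite amplitude, with jump conditions following from three integrals of the Whitham equations. Their derivation needs a small $\gamma$ and the integrability of the unperturbed equation.

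Short pulses also feel self-steepening and higher-order dispersion, as is pointed out in Ref. [9]. Each of these changes a DSW qualitatively. Steepening produces combined shocks [11], and third-order dispersion makes a shock emit resonant radiation [12]. To our knowledge, stationary Raman shocks of general amplitude have not been constructed in the presence of these effects. Integrability is then lost in general, and the profile equation is no longer a single oscillator.

Here we prove that such shocks exist for the propagation equation that contains all three effects [13,14]. The use of topology for this purpose follows the tradition of Conley and Smoller [15]; see also Ref. [16] for fronts of gradient-like nonlocal equations. Our argument is a direct application of the Brouwer degree. Section II describes the uniform solutions. Section III derives the traveling-wave equations and the identity on which the proof rests, and Section IV bounds their solutions. Section V contains the existence theorem, and Section VI applies it to particular dispersion laws.

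## II. Uniform solutions of the generalized NLS equation

We consider
$$
i\psi_x=D(K)\psi+\sigma(K)(N\psi),\qquad K=-i\partial_t,\qquad \sigma(k)=1+sk . \tag{2}
$$
Here $D$ is a real polynomial of degree $n\ge2$, and $s\ge0$ is the steepening parameter. With $\rho=|\psi|^2$, the nonlinear response is
$$
N=f_0\rho-\gamma\rho_t+\sum_l f_lQ_l,\qquad
Q_{l,tt}+2\Gamma_lQ_{l,t}+\Omega_l^2Q_l=\Omega_l^2\rho . \tag{3}
$$
The sum is finite. The constants $f_0,f_l,\Gamma_l,\Omega_l$ are positive, $f_0+\sum f_l=1$, and $\gamma\ge0$. We assume that $\gamma>0$ or that at least one oscillator is present. Equation (1) is the case $D=k^2/2$, $s=0$, without oscillators. The Blow–Wood model [13] has one oscillator and $\gamma=0$.

The uniform solutions are
$$
\psi=\sqrt\rho\,\exp\{i[kt-(D(k)+\sigma(k)\rho)x]\}.
$$
The optical frequency is proportional to $\sigma(k)$, so physical waves have $\sigma(k)>0$. In the dispersionless limit, $k$ and the photon density $\rho/\sigma$ obey
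$$
k_x+(D+\sigma\rho)_t=0,\qquad
\Big(\frac\rho\sigma\Big)_x+\Big(\frac{\rho\,(D'+s\rho)}{\sigma}\Big)_t=0 . \tag{4}
$$
For brevity we call $dt/dx$ a velocity. The characteristic velocities of Eqs. (4) are
$$
c_\pm=D'+2s\rho\pm\sqrt{\sigma\rho D''+s^2\rho^2}. \tag{5}
$$

A traveling wave has the form $\psi=e^{-iBx}\Psi(\theta)$ with $\theta=t-cx$. From now on $K=-i\,d/d\theta$, a dot denotes $d/d\theta$, and a prime denotes $d/dk$. Equation (2) becomes
$$
p(K)\Psi=\sigma(K)(N\Psi),\qquad p(k)=B+ck-D(k). \tag{6}
$$
The uniform wave $\Psi=\sqrt\rho\,e^{ik\theta}$ solves it if
$$
\rho=r(k)\equiv p(k)/\sigma(k). \tag{7}
$$
Up to sign, its photon flux through the line $\theta=\mathrm{const}$ is
$$
j=\rho\,r'(k)=\rho\,(c-D'-s\rho)/\sigma . \tag{8}
$$
Thus two uniform waves share the constants $c,B,j$ exactly when they satisfy the Rankine–Hugoniot conditions of Eqs. (4),
$$
c\,[k]=[D+\sigma\rho],\qquad c\,[\rho/\sigma]=[\rho\,(D'+s\rho)/\sigma], \tag{9}
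$$
where the brackets denote jumps.

We fix $c,B,j$ and define
$$
\Phi(k)=\tfrac12r_+(k)^2-jk,\qquad r_+=\max(r,0). \tag{10}
$$
The uniform waves with these constants are the critical points of $\Phi$ at which $r>0$. We call them *states*. If $j=0$, the vacuum $\Psi=0$ is also counted as a state. There are finitely many states, because $rr'$ is a nonconstant rational function. Differentiating $\sigma r=p$ twice gives, at a state,
$$
\sigma^2\Phi''=(c-D'-2s\rho)^2-\sigma\rho D''-s^2\rho^2=(c-c_+)(c-c_-). \tag{11}
$$
Hence $\Phi''<0$ exactly when $c_\pm$ are real and $c_-<c<c_+$.

We may assume that $p$ and $\sigma$ have no common zero. Indeed, if $p(-1/s)=0$, Eq. (6) says that $r(K)\Psi-N\Psi$ is a multiple of $e^{-i\theta/s}$. This multiple vanishes when $\Psi$ tends to a physical uniform wave, so we can replace $(p,\sigma)$ by $(r,1)$. If the new $p$ is linear, there is at most one state and it minimizes $\Phi$, so the theorem below is empty. We can therefore keep $\deg p=n\ge2$.

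## III. Traveling-wave equations

Write $p=\sigma\tilde p+e$, where $\tilde p$ is a polynomial and $e$ is a constant. We take $e=0$ when $s=0$; otherwise $e\ne0$. Equation (6) is equivalent to
$$
p(K)Y=N\Psi,\qquad \Psi=\sigma(K)Y . \tag{12}
$$
For $s>0$ the inverse substitution is $Y=(N\Psi-\tilde p(K)\Psi)/e$.

Equations (3) and (12) form a smooth autonomous system for
$$
y=(Y,KY,\dots,K^{n-1}Y)\in\mathbb C^n,\qquad (Q_l,\dot Q_l)\in\mathbb R^2 .
$$
To see this, we must check that $\dot\rho=-2\,\mathrm{Im}(\bar\Psi K\Psi)$, which enters $N$, is a function of $y$. Only the case $n=2$, $s>0$ needs comment. There $K\Psi$ contains a real multiple of $N\Psi$, which drops out of $\mathrm{Im}(\bar\Psi K\Psi)$.

The system is invariant under $y\to e^{i\varphi}y$, and a state is an orbit of this symmetry. A *stationary shock* is a solution that tends to one state (left, $L$) as $\theta\to-\infty$ and to another (right, $R$) as $\theta\to+\infty$.

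The fluxes are conveniently written as Bezoutians [17,18]. For real polynomials $a,b$ put
$$
\frac{a(\mu)b(\nu)-a(\nu)b(\mu)}{\mu-\nu}=\sum_{\alpha,\beta}b_{\alpha\beta}\mu^\alpha\nu^\beta,\qquad
\{a,b\}_Y=\sum_{\alpha,\beta}b_{\alpha\beta}\,\overline{K^\alpha Y}\,K^\beta Y .
$$
This is a Hermitian form in $d=\max(\deg a,\deg b)$ variables. It is nondegenerate exactly when $a$ and $b$ are coprime [17]. Differentiation in $\theta$ multiplies its symbol by $i(\nu-\mu)$, so
$$
\frac{d}{d\theta}\{a,b\}_Y=2\,\mathrm{Im}\big(\overline{a(K)Y}\;b(K)Y\big). \tag{13}
$$

Let $\kappa$ denote the argument of the polynomials, and define
$$
J=\{p,\sigma\}_Y,\qquad h=\{\kappa\sigma,p\}_Y,\qquad H=h-\tfrac12\rho^2+S,
$$
$$
S=\tfrac12\sum_lf_l\big[(Q_l-\rho)^2+\dot Q_l^2/\Omega_l^2\big]\ge0 . \tag{14}
$$
Equations (12) and (13) give $\dot J=0$ and $\dot h=N\dot\rho$. Using Eq. (3), we obtain
$$
\dot H=-\gamma\dot\rho^2-\sum_l\frac{2f_l\Gamma_l}{\Omega_l^2}\,\dot Q_l^2 . \tag{15}
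$$
On a uniform wave, $J=\rho r'$ and $h=\rho(r-kr')$. Hence $J=j$ and $H=\Phi(k)$ at a state, with $H=0$ at the vacuum.

Suppose that $H$ is constant on a bounded solution defined for all $\theta$. By Eqs. (15) and (3), $\rho$ is constant and $N=Q_l=\rho$. Then Eq. (12) has constant coefficients, and $Y$ is a finite sum of real harmonics. None of them is annihilated by $\sigma(K)$, since $p$ and $\sigma$ are coprime. If $\Psi$ contained two or more harmonics, the beat between the extreme ones would make $\rho$ vary. So the solution is a uniform wave or the vacuum.

There are finitely many states, so LaSalle's invariance principle shows that *every bounded half-orbit with $J=j$ tends to a state*. We also see that every stationary shock satisfies Eqs. (9) and
$$
H_L-H_R=\int_{-\infty}^{\infty}\Big(\gamma\dot\rho^2+\sum_l\frac{2f_l\Gamma_l}{\Omega_l^2}\dot Q_l^2\Big)d\theta>0 . \tag{16}
$$

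Next we relate $H$ to $\Phi$ on the whole phase space. Take any real $k$ with $\sigma(k)\neq0$, and write
$$
p(\kappa)=r(k)\sigma(\kappa)+(\kappa-k)p_k(\kappa),\qquad W=(K-k)Y .
$$
Directly from the definition of the Bezoutian,
$$
h+kJ=\{(\kappa-k)\sigma,p\}_Y=r(k)\rho+\{\sigma,p_k\}_W . \tag{17}
$$
The last term is a Hermitian form in $w=(W,\dots,K^{n-2}W)\in\mathbb C^{n-1}$. It is nondegenerate, because $\deg p_k=n-1$ and $p_k$ is coprime to $\sigma$. The pair $(\Psi,w)$ is a linear coordinate system for $y$: if $w=0$, then $y=Y(1,k,\dots,k^{n-1})$ and $\Psi=\sigma(k)Y$.

On an interval where $\sigma(k)\neq0$ the signature $(n_+,n_-)$ of this form is constant. We choose coordinates $w_\pm\in\mathbb C^{n_\pm}$, continuous in $k$, in which the form equals $|w_+|^2-|w_-|^2$. On the set $J=j$ we then have, for every such $k$,
$$
\boxed{\,H=-jk+r(k)\rho-\tfrac12\rho^2+|w_+|^2-|w_-|^2+S\,}. \tag{18}
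$$

Finally we describe $H$ near a state $k_0$ with $\rho_0=r(k_0)>0$. Fix the phase by $\Psi>0$, and use the coordinates $\zeta=(\rho-\rho_0,w_+,w_-)$ taken at $k=k_0$. On $J=j$,
$$
H=\Phi(k_0)+q(\zeta)+S,\qquad q=-\tfrac12(\rho-\rho_0)^2+|w_+|^2-|w_-|^2 . \tag{19}
$$
Let $\zeta(k)$ be the uniform wave with frequency $k$ and intensity $r(k)$. By Eq. (17), it is a critical point of
$$
h+kJ-\tfrac12\rho^2=\tfrac12\rho_0^2+q+(k-k_0)J .
$$
Differentiating this criticality condition at $k=k_0$, with $v=\zeta'(k_0)$, gives $2q(v,\cdot)=-dJ$. Since $J(\zeta(k))=rr'$, it follows that
$$
q(v,v)=-\tfrac12\Phi''(k_0). \tag{20}
$$
So if $\Phi''(k_0)\ne0$, the surface $J=j$ is smooth at the state, and its tangent space is the $q$-orthogonal complement of $v$. On this tangent space, $q$ keeps all its $1+2n_-$ negative directions if $\Phi''<0$. It keeps all its $2n_+$ positive directions if $\Phi''>0$.

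## IV. A bound on the amplitude

The function $H$ is in general indefinite, so its monotonicity does not confine the orbits. We supply the missing bound by combining an identity of Pohozaev type [19] with a rescaling argument of the Gidas–Spruck kind [20].

**Lemma.** *For every compact set $\mathcal K$ in the phase space, the orbit segments with both ends in $\mathcal K$ lie in a common compact set.*

*Proof.* All constants below depend only on $\mathcal K$ and on the coefficients of the system. By local existence we may prolong each segment by a fixed $\tau>0$ at both ends, and the added pieces stay in a fixed compact set. Then $J$ and $H$ are bounded on the segment, and Eq. (15) gives
$$
\|\gamma\dot\rho\|_{L^2}+\sum_l\|\dot Q_l\|_{L^2}\le C . \tag{21}
$$
Let $m\ge1$ be the degree of $\tilde p$ and $\alpha$ its leading coefficient. Put
$$
P=\max(1,\max\rho),\qquad \Lambda=P^{1/m}.
$$
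The oscillators are damped, so $Q_l,\dot Q_l,\ddot Q_l=O(P)$. In terms of $\Psi$ we have
$$
\tilde p(K)\Psi+eY=N\Psi,\qquad J=\{\tilde p,1\}_\Psi-es|Y|^2,
$$
$$
h=\{\kappa,\tilde p\}_\Psi+e\big(2\,\mathrm{Re}\,\bar Y\Psi-|Y|^2\big). \tag{22}
$$

*Derivatives.* Let $A\ge1$ be the least constant such that $|K^a\Psi|\le A\sqrt P\Lambda^a$ on the segment for $0\le a<m$. The expression for $J$ gives $|eY|\le CA\sqrt P\Lambda^{(m-1)/2}$. On a subinterval of length $\delta=\eta/\Lambda$, with $\eta\le\min(1,\tau)$, Eqs. (21) and (22) give
$$
\int|K^m\Psi|\,d\theta\le C\sqrt P\Lambda^{m-1}(\eta^{1/2}+\eta A).
$$
We insert this in the elementary inequality
$$
\sup|K^a\Psi|\le C\Big(\delta^{-a}\sup|\Psi|+\delta^{m-1-a}\int|K^m\Psi|\,d\theta\Big),\qquad a<m .
$$
The result is $A\le C\eta^{1-m}+C\eta A$. Choosing $\eta$ small gives $A\le C$. All phase variables are now bounded in terms of $P$, and it remains to bound $P$.

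*Virial identity.* The highest-order part of $h$ is $-\alpha\sum_{a=1}^{m-1}\overline{K^a\Psi}\,K^{m-a}\Psi$. Moving derivatives, we write it as
$$
\dot V-(m-1)\,\alpha\,\mathrm{Re}(\bar\Psi K^m\Psi).
$$
Here $V[\Psi]$ is a Hermitian form of total order $m-1$, so $V=O(P^2/\Lambda)$. For $m=1$ we have $V=0$. The other terms of $h$ are $O(P^2/\Lambda)$, and Eq. (22) gives $\alpha\,\mathrm{Re}(\bar\Psi K^m\Psi)=N\rho+O(P^2/\Lambda)$. Therefore $\dot V=h+(m-1)N\rho+O(P^2/\Lambda)$. Expressing $h$ through the bounded quantity $H$, we find
$$
\dot V=(m-\tfrac12)f_0\rho^2+\sum_lf_l\Big(mQ_l\rho-\tfrac12Q_l^2-\frac{\dot Q_l^2}{2\Omega_l^2}\Big)-(m-1)\gamma\rho\dot\rho+O(P^2/\Lambda). \tag{23}
$$

Suppose that $P\to\infty$ along a sequence of segments, and let $\rho(\theta_0)=P$. For large $P$, the window $|\theta-\theta_0|\le\tau$ lies in the prolonged segment.

*The oscillators are negligible.* By Eq. (21), $Q_l=Q_l(\theta_0)+O(1)$ in the window. Equation (21) together with $\ddot Q_l=O(P)$ gives $\dot Q_l=O(P^{1/3})$. Integrating the oscillator equation over the window, we get $\int\rho\,d\theta=2\tau Q_l(\theta_0)+O(P^{1/3})$. The integral of Eq. (23) over the window then becomes
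$$
(m-\tfrac12)\Big[f_0\int\rho^2d\theta+2\tau\sum_lf_lQ_l(\theta_0)^2\Big]=O(P^2/\Lambda+P^{4/3})=o(P^2).
$$
Hence $Q_l=o(P)$ in the window.

*Rescaling.* Put $U(\xi)=\Psi(\theta_0+\xi/\Lambda)/\sqrt P$. The term $\gamma\dot\rho/P$ has norm $O(\sqrt\Lambda/P)\to0$ in $L^2(d\xi)$. The rescaled terms containing $Q_l$, $eY$ and the lower coefficients of $\tilde p$ tend to zero uniformly. The $m$-th derivative of $U$ is bounded in $L^2_{\rm loc}$, so a subsequence converges in $C^{m-1}_{\rm loc}(\mathbb R)$. Its limit has bounded derivatives and satisfies
$$
\alpha\Big(-i\frac d{d\xi}\Big)^mU=f_0|U|^2U,\qquad |U(0)|=1,\qquad
\frac{dV[U]}{d\xi}=(m-\tfrac12)f_0|U|^4 .
$$
The last equation is the limit of Eq. (23).

Since $V[U]$ is bounded, $\int|U|^4d\xi<\infty$. By uniform continuity, $U\to0$ as $\xi\to\pm\infty$. By the equation and interpolation, its derivatives tend to zero too. Hence $V[U]\to0$ at both ends, and $\int|U|^4d\xi=0$. This contradicts $|U(0)|=1$. ∎

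## V. A stationary shock

We can now prove the main result. It holds for every response of the form (3).

**Theorem.** *Let $k_0$ be a state of positive intensity. Let $I$ be a closed interval with ends $k_0$ and $k_1$ on which $\sigma>0$.*

*(a) Suppose that $\Phi''(k_0)<0$, and that either $\Phi(k_1)>\Phi(k_0)$ or $r(k_1)<0$. Then there is a stationary shock with left state $k_0$, and*
$$
\min_I\Phi\le H_R<\Phi(k_0). \tag{24}
$$

*(b) Suppose that $\Phi''(k_0)>0$ and $\Phi(k_1)<\Phi(k_0)$. Then there is a stationary shock with right state $k_0$, and*
$$
\Phi(k_0)<H_L\le\max_I\Phi . \tag{25}
$$

A point $k_1$ as in (a) always exists, on either side of $k_0$. Indeed, on the way to an end of the region $\sigma>0$, either $r$ becomes negative or $\Phi\to+\infty$. Given a uniform wave and a velocity $c$, we can choose $B$ and $j$ from Eqs. (7) and (8). Equation (11) then yields the following consequence.

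**Corollary.** *Let a uniform wave of Eq. (2) have $\rho>0$, $\sigma(k)>0$ and real characteristic velocities $c_-<c_+$. For every $c\in(c_-,c_+)$, it is the left state of a stationary shock with velocity $c$.*

If only one state satisfies Eq. (24), the right side of the shock is determined by algebra alone.

*Proof of (a).* The argument is of the linking type used in critical point theory [21]. Put $\ell=\min_I\Phi$. Divide the vector field $F$ of the system by $1+|F|^2$. This preserves the orbits and gives a flow $\varphi_T$ defined for all $T$.

By Section III, the tangent space to $J=j$ at the state contains a subspace of dimension $d=1+2n_-$ on which $q$ is negative definite. Take a $d$-dimensional disc $\Delta_\varepsilon$ of small radius $\varepsilon$ in the surface $J=j$, centered at the state and tangent to this subspace. On the disc put $Q_l=\rho$ and $\dot Q_l=0$. By Eq. (19), $H<\Phi(k_0)$ on $\Delta_\varepsilon$ except at its center.

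For $k\in I$ consider the map from the phase space to $\mathbb R^d$ given by
$$
G_k=\big(\rho-r(k),\,w_-\big).
$$
At a zero of $G_k$ with $J=j$ we have $r(k)\ge0$, and Eq. (18) gives
$$
H=\Phi(k)+|w_+|^2+S\ge\Phi(k). \tag{26}
$$
We now follow the Brouwer degree of $G_k\circ\varphi_T$ on $\Delta_\varepsilon$ with respect to the origin.

1. For $T=0$ and $k=k_0$ the degree is $\pm1$. Indeed, $q\ge0$ on the kernel of the projection $\zeta\mapsto(\rho-\rho_0,w_-)$, so this projection is an isomorphism on the tangent space of the disc.
2. For $k=k_0$ the degree remains $\pm1$ for all $T\ge0$. On $\varphi_T(\partial\Delta_\varepsilon)$ we have $H<\Phi(k_0)$, so Eq. (26) excludes zeros on the boundary.
3. For $k=k_1$ the degree is $0$. We have $H\le\Phi(k_0)$ on $\varphi_T(\Delta_\varepsilon)$, so Eq. (26) and the assumption on $k_1$ exclude all zeros.

The degree is a homotopy invariant. Therefore, for every $T$, there are $k\in I$ and $z_T\in\partial\Delta_\varepsilon$ with $G_k(\varphi_Tz_T)=0$.

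At this point $\ell\le H\le\Phi(k_0)$ and $\rho=r(k)$. By Eq. (26), $w_+$ and $S$ are bounded as well. So the points $\varphi_Tz_T$ lie in a compact set independent of $T$ and $\varepsilon$. By the Lemma, the whole segments from $z_T$ to $\varphi_Tz_T$ lie in one compact set, also independent of $T$ and $\varepsilon$.

Let $T\to\infty$ along a subsequence on which $z_T$ converges. We obtain a forward orbit that starts on $\partial\Delta_\varepsilon$, stays in this compact set, and has $\ell\le H<\Phi(k_0)$. It tends to a state other than $k_0$.

It remains to let $\varepsilon\to0$. Choose a small closed, phase-invariant neighborhood $\mathcal U$ of the state $k_0$ that contains no other state. Each of the orbits just found leaves $\mathcal U$. By continuous dependence, its first exit time tends to infinity as $\varepsilon\to0$. Shift this time to $\theta=0$ and pass to a convergent subsequence.

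The limit is a bounded solution on the whole line with $\ell\le H\le\Phi(k_0)$. It lies in $\mathcal U$ for $\theta\le0$, so it tends to $k_0$ as $\theta\to-\infty$. At $\theta=0$ it lies on $\partial\mathcal U$, so it is not a state, and $H$ is not constant on it. As $\theta\to+\infty$ it therefore tends to a state satisfying Eq. (24). ∎

*Proof of (b).* We reverse the flow. For the disc, take $2n_+$ directions in $J=j$ on which $q>0$, together with all the variables $Q_l-\rho$ and $\dot Q_l$. Then $H>\Phi(k_0)$ on the disc away from its center. Use the map
$$
G_k=\big(w_+,\ Q_l-\rho,\ \dot Q_l\big),
$$
which for $k=k_0$ is a local diffeomorphism on the disc. At its zeros, Eq. (18) gives
$$
H=-jk+r(k)\rho-\tfrac12\rho^2-|w_-|^2\le\Phi(k).
$$
In particular, $G_{k_1}$ does not vanish at the center, so the disc has positive dimension. The zeros with $H\ge\Phi(k_0)$ and $k\in I$ form a compact set. The three degree steps and the two limits now apply with $T\le0$ and the inequalities reversed. ∎

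These shocks do not carry undamped resonant radiation, apart from an exceptional case. To see this, linearize about an end state $(\rho,k)$ with $\rho>0$, for intensity perturbations proportional to $e^{i\omega\theta}$. With $a_\pm=p(k\pm\omega)-\rho\,\sigma(k\pm\omega)$, the characteristic equation is
$$
a_+a_-=\rho\,\chi(\omega)\big[a_+\sigma(k-\omega)+a_-\sigma(k+\omega)\big],
$$
$$
\chi=f_0-i\gamma\omega+\sum_l\frac{f_l\Omega_l^2}{\Omega_l^2-\omega^2+2i\Gamma_l\omega}. \tag{27}
$$
For real $\omega\ne0$ we have $\mathrm{Im}\,\chi\ne0$, so a real nonzero root requires $a_+=a_-=0$. Near $\omega=0$ the two sides differ by $-\sigma^2\Phi''\omega^2+O(\omega^3)$. This double root is removed by fixing $J$ and the phase.

Suppose that $\Phi''\ne0$ and that there is no double resonance $r(k+\omega)=r(k-\omega)=\rho$ with $\omega\neq0$. Then the state is hyperbolic in the reduced system, and the tail of the shock decays exponentially. This includes the case of a single phase-matched wave, the kind responsible for the radiation in Ref. [12].

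## VI. Particular dispersion laws

**Quadratic dispersion with any steepening.** Let $D=k^2/2$. We claim that *two physical uniform waves of positive intensity are joined by a stationary shock with velocity $c$ if and only if they satisfy Eqs. (9) and $\Phi(k_L)>\Phi(k_R)$.* Necessity was shown in Section III.

For sufficiency, first let $s>0$ and put $z=\sigma(k)$. Then $r=-az+b+e/z$ with $a>0$. If $e\ge0$, then $\Phi$ is convex for $z>0$ and there is at most one physical state of positive intensity. So we may take $e<0$.

Then $r$ is concave for $z>0$ and positive on one bounded interval. The function
$$
\tfrac12(r^2)_{zz}=a^2+2be\,z^{-3}+3e^2z^{-4}
$$
has at most two positive zeros, by Descartes' rule. Across the interval, $rr'$ therefore rises from zero to a maximum, falls to a negative minimum, and returns to zero. If there are two physical states of positive intensity, there are exactly two, $j\ne0$, and the one with larger $\Phi$ has $\Phi''<0$.

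It remains to exclude a right state $k_*$ with $\sigma(k_*)<0$. For $n=2$ the last term of Eq. (17) equals $-s^2e|W|^2/\sigma(k)$, which is negative at $k=k_*$ for $W\ne0$. Evaluating Eq. (18) on the left state with $k=k_*$ gives $\Phi(k_L)<\Phi(k_*)$. So $k_*$ violates Eq. (24), and part (a) proves the claim. For $s=0$, $r$ is a parabola and the same count applies.

**Cubic dispersion.** Let $s=0$ and $D=k^2/2+\delta k^3$, with any $\delta\ne0$. Take a left state with $c_-<c<c_+$ and $j\ne0$. After a shift of $k$, and a reflection if necessary, $r=-A(z^3+az+b)$ with $A>0$. Where $r>0$, the inequality $\Phi''<0$ forces $z>0$, and
$$
\Phi''=A^2(15z^4+12az^2+6bz+a^2).
$$
By Descartes' rule, this polynomial is negative on a single interval of the half-line $z>0$. It equals $r'^2\ge0$ at the zeros of $r$, so $r>0$ throughout that interval.

Thus $\Phi$ is concave on one interval and convex on the two remaining half-lines. Besides $k_L$ there are one or two states. They are minima of $\Phi$, at most one on each side of $k_L$, and beyond each of them $\Phi$ grows to $+\infty$. We apply part (a) on the side of the higher minimum. *If there is one other state, a shock joins $k_L$ to it. If there are two, a shock joins $k_L$ to the one with the larger $\Phi$.* When the two values are equal, at least one of the two states is reached.

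Cubic dispersion also allows a front with no counterpart in Eq. (1). Take $k_L=0$ and $c=0$, so that $j=0$ and $r=\rho_L-k^2/2-\delta k^3$. If $\rho_L>1/(54\delta^2)$, the other states are the vacuum and
$$
k_R=-\frac1{3\delta},\qquad \rho_R=\rho_L-\frac1{54\delta^2}. \tag{28}
$$
Choose $I$ to contain $k_R$. Then $\min_I\Phi=\rho_R^2/2>0$, so Eq. (24) excludes the vacuum, and the shock ends at the state (28). Since $D''(k_L)=1$ and $D''(k_R)=-1$, it joins a normally dispersive wave to an anomalously dispersive one.

**Both corrections together.** Fix $\rho_L,k_L,c$ with $0<|c-k_L|<\sqrt{\rho_L}$, and let $\delta$ and $s$ be small. We claim that exactly one state satisfies Eq. (24), for a fixed interval $I$ containing the right state of Eq. (1).

Suppose that such states existed with $|k|\to\infty$ as $\delta,s\to0$. Boundedness of $\Phi$ gives $\rho^2\sim2jk$. Since $p=\sigma\rho$ and $p'=\sigma j/\rho+s\rho$, we would have $3p-kp'=O(|k|^{3/2})$. This contradicts the identity
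$$
3p-kp'=3B+2ck-\tfrac12k^2 .
$$
So these states stay bounded and converge to the two nondegenerate states of Eq. (1). The claim follows from the implicit function theorem.

The shock of Eq. (1) therefore persists under both corrections. The allowed size of $\delta$ and $s$ is independent of the Raman parameters, and in particular it does not shrink as $\gamma\to0$.

**The Whitham limit.** For Eq. (1), Ref. [10] describes the shock by a polynomial $\lambda^4-s_1\lambda^3+s_2\lambda^2-s_3\lambda+s_4$. At either edge its zeros are $k/2\pm\sqrt\rho$ and the double zero $c-k/2$. Expanding the product gives
$$
s_1=2c,\qquad s_2=c^2-B,\qquad s_3=-cB-j,\qquad s_4=\tfrac14B^2-cj-\tfrac12\Phi . \tag{29}
$$
The three Whitham integrals $s_1,s_2,s_3$ are thus equivalent to our constants $c,B,j$. The resulting jump conditions are the hydrodynamic conditions (9), and they are exact for every $\gamma$. By Eq. (16), $s_4^R-s_4^L=\frac\gamma2\int\dot\rho^2d\theta>0$. The third jump relation printed in the arXiv version of Ref. [10] equates the two values of $s_4$, and it should be replaced by the equality of $s_3$.

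## VII. Conclusion

Stationary Raman shocks do not depend on the integrability of the NLS equation or on the weakness of its perturbations. They exist at arbitrary amplitude for any polynomial dispersion, any self-steepening, and any response of the form (3). The Raman parameters shape the profile, but they enter neither the jump conditions (9) nor the bounds (24) and (25). The latter are read off from the single function $\Phi(k)$, and the theory of Ref. [10] supplies the envelope in the case of quadratic dispersion, no steepening and small $\gamma$.

Some questions remain open. When several states satisfy Eq. (24), the theorem does not choose among them, and for a general polynomial some may lie outside the frequency range where Eq. (2) describes a real fiber. We have not proved uniqueness of the profile or its stability. Since a uniform background amplifies Stokes waves [9], stability would have to be understood in a convective sense.
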